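# Approaching the optimal tagger with shower deconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shower deconstruction separates signal from background with a likelihood ratio $\chi$ obtained by summing over shower histories. The best known exact methods for such sums take a time exponential in the number of microjets. We show that color coherence removes this obstacle. In a normalized version of the shower of Soper and Spannowsky, with recoil, flavor, color dipoles and initial state radiation, the descendants of every parton form a union of a few cones, except with probability $\epsilon$. At fixed integrated coupling, the sum over such histories takes a time quasi-polynomial in the inverse angular resolution and in $1/\epsilon$. We prove that the resulting tagger lies within $\epsilon$ of the best possible efficiency curve for this shower.

## I. Introduction

Many searches at the Large Hadron Collider depend on deciding whether a jet came from the decay of a heavy particle or from ordinary QCD radiation. The best possible discriminant is the ratio of the probabilities for the two hypotheses to produce the observed jet [1]. A parton shower gives each probability only as a sum over all histories that could have led to the jet.

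Soper and Spannowsky proposed to perform this sum in a simplified shower, using small subjets, called microjets, as input [2]. For a boosted Higgs boson recoiling against a $Z$-boson, their method of shower deconstruction raised the expected significance to 2.8, from 1.8 for the method of Ref. [3]. It was later extended to top quarks, whole events and quark-gluon tagging [4]. Ref. [2] points to two limitations. The computing time grows so quickly that only seven microjets are kept by default. Also, the limiting performance curve, which no tagger can exceed, is left undetermined.

Several approaches to these problems are available. The cluster trellis [5] sums over all binary trees on $N$ particles in $O(3^N)$ operations when each vertex depends only on its two daughters. It has been applied to a toy shower without color [6]. Sparse trellises [5] and sequential Monte Carlo methods [7] reach larger $N$, but come with no bound on the work needed for a given accuracy. Dreyer, Soyez and Takacs found the optimal quark-gluon discriminant for strongly ordered angles, with corrections for pairs of emissions at similar angles [8]. They regarded the general sum over color configurations as impractical. One can also learn a density and study the limiting curve of the learned model [9], although the result depends on that model [10].

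In this paper, we keep any number of emissions at similar angles, together with hard splittings and recoil. We specify in advance a short list of subsets of the microjets and sum over the histories built from this list. The summation is a sparse trellis [5], enlarged to carry color partners. The new result is a proof that a list of quasi-polynomial size is enough. The strategy of proving a geometric structure theorem and then using dynamic programming is familiar from Arora's work on Euclidean optimization [11]. Our results are analytic, and we report no simulations.

## II. Overview and shower model

### A. Variables describing the shower

A parton has a transverse momentum $k$ and a direction $x$ in the rapidity-azimuth plane. The fat jet is a disk $\mathcal D$, whose diameter we take as the unit of angle. We use small angle kinematics, so a splitting $J\to A+B$ conserves $k$ and $kx$. Let $\theta=|x_A-x_B|$, let $\varphi$ be the azimuth of the splitting, and let $z\le 1/2$ be the momentum fraction of the softer daughter. The virtuality and the ordering variable are
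$$
\mu^2=k^2z(1-z)\theta^2,\qquad v=\mu^2/k . \tag{1}
$$

Color is treated as in Ref. [2]. A gluon has a left and a right color partner. A quark has only a right partner and an antiquark only a left one. The left daughter inherits the mother's left partner, and the right daughter inherits the right partner. The daughters are partners of each other except in $g\to q\bar q$. A partner is a line of the history, with a direction that is fixed when the line is created.

### B. Probabilities according to the shower

An event starts from *seeds*, which are partons in $\mathcal D$ with $k\le k_{\max}$. The hard seeds are a gluon for the background (B) and the $b\bar b$ pair from the Higgs boson for the signal (S). Their distributions are arbitrary. The $b$ and $\bar b$ are each other's partners, and all other seeds have undefined partners. Initial state radiation and the underlying event add a Poisson process of gluon seeds, with a fixed density $H_{\rm IS}$. We let $\nu$ be an upper bound on the number of hard seeds plus the mean number of these additional seeds.

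Each parton evolves independently toward smaller $v$. For each choice of which daughter is the softer, it splits at the rate
$$
d\mathcal P=\frac{\alpha_s(\mu^2)}{2\pi}\,\frac{dv}{v}\,dz\,\frac{d\varphi}{2\pi}\;P(z)\,g\,\Theta . \tag{2}
$$
The kernels are those of Ref. [2]:

| Splitting | $P(z)$ |
|---|---|
| $g\to gg$ | $C_A[1-z(1-z)]^2/[z(1-z)]$ |
| $q\to qg$, gluon softer | $C_F[1+(1-z)^2]/z$ |
| $q\to qg$, quark softer | $C_F(1+z^2)/(1-z)$ |
| $g\to q\bar q$, each flavor | $T_R[z^2+(1-z)^2]$ |

Antiquarks split like quarks. The dipole factor is
$$
g=\frac{|x_j-x_c|^2}{\theta^2+|x_e-x_c|^2}. \tag{3}
$$
Here $e$ is the emitted gluon (the softer one in $g\to gg$), $j$ is the other daughter, and $c$ is the partner that $e$ inherits. We set $g=1$ for $g\to q\bar q$ and when that partner is undefined.

The factor $\Theta$ requires both daughters to lie in $\mathcal D$ and to have $k\ge k_{\min}$. It requires $\theta\ge R$, where $R\le1/2$ is the angular resolution. It also requires $v$ to be less than half the scale of the splitting that created the parton, if there was one. The Sudakov exponent $S$ is the integral of Eq. (2) over all allowed splittings above the current scale.

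The final partons are the microjets $X$, and they receive $b$-tags as in Ref. [2]. Finally, we may cut on the total four-momenta of the microjets descended from the hard seeds and of the remaining microjets. The Higgs mass window is such a cut. We suppose that the cuts have acceptance at least $\mathcal A$ under both hypotheses.

This model differs from that of Ref. [2] in four ways. The Sudakov exponent is the exact integral of the splitting rate. Daughter masses are neglected in Eq. (1). The shower ends at explicit resolution cuts. The hard scale in $H_{\rm IS}$ is held fixed. With these choices the shower is a normalized probability model, so that optimality has a precise meaning.

With $[dp]=k\,dk\,d^2x/[2(2\pi)^3]$, Eq. (1) gives exactly
$$
[dp_A][dp_B]=[dp_J]\,\frac{d\mu^2\,dz\,d\varphi}{4(2\pi)^3}. \tag{4}
$$
The vertex factor corresponding to Eq. (2) is therefore $H=8\pi\alpha_sP g\,\Theta/\mu^2$. The probability densities $P_{\rm S}(X)$ and $P_{\rm B}(X)$ are sums over histories of products of seed densities, vertices, Sudakov factors, tag probabilities and cuts, divided by the acceptance. The optimal observable is $\chi=P_{\rm S}/P_{\rm B}$.

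The amount of radiation is controlled by the integrated coupling
$$
T=\frac{\kappa}{2\pi}\int_{k_{\min}R^2/2}^{k_{\max}/4}\frac{dv}{v}\,\bar\alpha(v),\qquad
\kappa=\max(2C_A+n_fT_R,\;4C_F). \tag{5}
$$
Here $\bar\alpha(v)$ is an upper bound on the coupling in splittings at scale $v$. Thus $T$ is a single logarithmic quantity, of the form $\alpha_s$ times a logarithm.

### C. The restricted sum

A history defines certain subsets of the microjets, which we call its *clusters*. They are the descendants of each parton, the descendants of all hard seeds together, and, for each $j$, the descendants of all initial state seeds from the $j$th onward in order of decreasing $k$.

A *cone* is the set of microjets within some distance of a given microjet. There are at most $N^2$ different cones. Let $\mathcal F_m$ be the list of all unions of at most $m$ cones, so that
$$
|\mathcal F_m|\le (N^2+1)^m . \tag{6}
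$$
Let $P^m_{\rm S}$ and $P^m_{\rm B}$ be the sums over those histories whose clusters all belong to $\mathcal F_m$. Our observable is
$$
\chi_m=P^m_{\rm S}/P^m_{\rm B}, \tag{7}
$$
with $\chi_m=\infty$ if the denominator vanishes. Let $\epsilon_{\rm S}$ and $\epsilon_{\rm B}$ be the probabilities that the true history of a selected event has a cluster outside $\mathcal F_m$.

We denote by $f_m(\beta)$ the signal efficiency of a cut on $\chi_m$ with background efficiency $\beta$, breaking ties at random. The limiting curve $f_*(\beta)$ is the largest signal efficiency of any tagger at background efficiency $\beta$. We prove three statements.

> **(i)** For every event, $\chi_m$ can be calculated with $\min\{5^N,(N^2+1)^{4m}\}$ evaluations of vertices and Sudakov factors, up to a factor polynomial in $N$.
>
> **(ii)** There is a universal constant $C$ such that, for any $0<\epsilon<1$, we have $\epsilon_{\rm S},\epsilon_{\rm B}\le\epsilon$ whenever
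> $$m\ge Ce^{CT}\Lambda^4,\qquad \Lambda=\nu+\log\frac{1}{R\,\epsilon\,\mathcal A}. \tag{8}$$
> Also, $N\le Ce^{CT}\Lambda/R$ except with probability $\epsilon$.
>
> **(iii)** For every $m$ and $0<\beta\le1-\epsilon_{\rm B}$,
> $$f_m(\beta)\le f_*(\beta)\le f_m(\beta+\epsilon_{\rm B})+\epsilon_{\rm S}. \tag{9}$$

At fixed $T$, a tagger within $\epsilon$ of the limiting curve thus costs $\exp[O(\Lambda^5)]$ operations on all but a fraction $\epsilon$ of events. No microjet is discarded. We establish (i) in Sec. III, (ii) in Secs. IV to VI, and (iii) in Sec. VII.

## III. Organization of the sum over histories

We identify a parton with the set $J$ of its descendants, which determines its $k$ and $x$. Its later evolution depends on the rest of the history only through a context $c$. The context consists of its flavor, whether it is a left or right daughter, its sister $J'$, and the partner $J''$ that it inherited. The pair $J,J'$ fixes the starting scale. Special symbols stand for a missing sister and for absent or undefined partners.

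Let $Z(J;c)$ be the sum over histories of $J$ with all clusters in $\mathcal F_m$. For a single microjet, it is a Sudakov factor times a tag probability. Otherwise,
$$
Z(J;c)=\sum_{\substack{A\sqcup B=J\\ A,B\in\mathcal F_m}}\ \sum_{\rm flavors}H\,e^{-S}\,Z(A;c_A)\,Z(B;c_B). \tag{10}
$$
The left daughter $A$ has sister $B$ and inherits the left partner of $J$. The right daughter $B$ has sister $A$ and inherits the right partner. Thus $c_A$ and $c_B$ are determined. Each history has a unique first splitting, so Eq. (10) counts it once.

The sum over initial state seeds that produce a set $U$, all with momenta below $k_0$, obeys
$$
Y(U;k_0)=\sum_{\substack{A\subseteq U,\ k_A<k_0\\ A,\,U\setminus A\in\mathcal F_m}}H_{\rm IS}(A)\,Z(A;{\rm seed})\,Y(U\setminus A;k_A). \tag{11}
$$
Here $A$ is nonempty, and $Y(\emptyset;k_0)$ is the Poisson probability for no such seeds. To finish, we sum over divisions of $X$ into a hard set and a set $U$, both in $\mathcal F_m$. Each term is $Y(U;\infty)$ times the cuts, the hard seed density, and the factors $Z$ for the hard seeds. For the signal this includes a sum over the $b$ and $\bar b$ subsets.

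The partner $J''$ is the sister of an earlier ancestor of $J$. Hence the four sets $A,B,J',J''$ in a term of Eq. (10) are disjoint. There are at most $|\mathcal F_m|^4$ such quadruples. There are also at most $5^N$, since each microjet lies in one of the four sets or in none. The other sums involve at most three disjoint sets. Storing each $Z$ and $Y$ once proves (i).

The original weights of Ref. [2] depend on the same sets. With all subsets allowed, this recursion therefore also evaluates the original $\chi$ exactly in $O(5^N)$ terms.

## IV. Final state splittings

We now extract the properties of the shower that we need.

### A. Kinematics

At scale $v$, assign to a parton the angle $\sigma=\sqrt{v/k}$. Let $u=x_s-x$ be the displacement of the softer daughter and $r=x_h-x$ that of the harder daughter. From Eq. (1),
$$
\frac{z}{1-z}=\frac{\sigma^2}{|u|^2},\qquad r=-\frac{\sigma^2u}{|u|^2},\qquad
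\frac{dz}{z(1-z)}\frac{d\varphi}{2\pi}=\frac{d^2u}{\pi|u|^2}=\frac{d^2r}{\pi|r|^2}. \tag{12}
$$
In particular, $|r|\le\sigma\le|u|\le\theta\le2|u|$. The daughters start with $\sigma_s^2=\sigma^2+|u|^2$ and $\sigma_h^2=\sigma^2+|r|^2$.

On each side of a parton, let $d$ be the distance to its partner. We take $d=0$ if there is no color line on that side and $d=1$ if the partner is undefined. We call $d+\sigma$ the *reach* of that side. Between splittings, reaches decrease.

In a splitting, let $a$ be the mother's reach on the side of the softer daughter, and let $a'$ be her other reach. By the triangle inequality, the daughters' reaches are at most
$$
\text{softer: }\ a+2|u|,\ \ 4|u|;\qquad\quad
\text{harder: }\ 4|u|,\ \ a'+2|r|. \tag{13}
$$

### B. A bound on the splitting probability

Define
$$
G_a(u)=\min(1,a^2/|u|^2).
$$
The triangle inequality gives $g\le2$. If the emitted gluon is the softer daughter, then $|x_j-x_c|\le d+|r|\le a$, so that $g\le2G_a(u)$. This also holds for an undefined partner, since then $G_a=1$ within the fat jet. For the two kernels with a soft gluon singularity, $z(1-z)Pg$ is therefore at most $2C_AG_a$ and $4C_FG_a$.

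For the other two kernels, we use $z/(1-z)=\sigma^2/|u|^2\le G_a$. This bounds $z(1-z)Pg$ by $2C_FG_a$ for a soft quark and by $n_fT_RG_a$ for $g\to q\bar q$.

Introduce the shower time $d\tau=\kappa\bar\alpha(v)|dv|/(2\pi v)$, which runs over an interval of length at most $T$. Summing over channels, the rate on each side satisfies
$$
d\mathcal P\le d\tau\;G_a(u)\,\frac{d^2u}{\pi|u|^2}\,\Theta(|u|\ge\sigma). \tag{14}
$$
The factor $G_a$ expresses color coherence: radiation beyond the reach is suppressed by a power of the angle.

## V. The length of a shower

Join each mother to her daughters by straight *steps* in the plane. We will show that the resulting tree has little length near any prescribed set of points. A different length, measured in rapidity, has long been used to describe dipole cascades [12].

### A. Definitions

Choose a center $y$ and a scale $\lambda>0$. Define
$$
\rho(x)=\lambda+|x-y|,\qquad \eta(x)=\frac{\lambda}{\rho(x)},
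$$
$$
W(x,a)=\eta(x)\min\!\Big(1,\frac{a}{\rho(x)}\Big),\qquad
\psi(x,w)=\eta(x+w)\min\!\Big(1,\frac{|w|}{\rho(x)}\Big). \tag{15}
$$
We regard $\psi(x,w)$ as the weighted length of a step from $x$ to $x+w$. The function $W$ will bound the rate at which a side of reach $a$ produces more length.

For every $a\in[0,\infty]$,
$$
W(x+w,a+2|w|)\le W(x,a)+7\psi(x,w). \tag{16}
$$
To see this, write $\rho=\rho(x)$ and $\rho'=\rho(x+w)$. If $|w|\ge\rho/2$, the left side is at most $\eta(x+w)\le2\psi$.

If $|w|<\rho/2$, then $\rho/2<\rho'<3\rho/2$ and $\psi=\lambda|w|/(\rho\rho')$. Increasing the reach by $2|w|$ adds at most $2\lambda|w|/\rho'^2\le4\psi$. Moving the point increases $W$ only if $\rho'<\rho$, and then by at most
$$
\frac{\lambda}{\rho}\Big(\frac{\rho^2}{\rho'^2}-1\Big)\le\psi\,\frac{\rho+\rho'}{\rho'}\le3\psi .
$$
This proves Eq. (16).

### B. The effect of one splitting

Consider the shower descended from a group of partons. Let $M_y$ be the sum of $\psi$ over all steps so far, plus the sum of $W$ over both sides of all current partons. Between splittings, $M_y$ does not increase. For a splitting, abbreviate $\psi_u=\psi(x,u)$ and $\psi_r=\psi(x,r)$, and use the four reaches in Eq. (13).

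Suppose first that $|u|<\rho/2$. By Eq. (16), the two inherited sides contribute at most $W(x,a)+7\psi_u$ and $W(x,a')+7\psi_r$. The new side of the softer daughter contributes at most $4\lambda|u|/\rho(x_s)^2\le8\psi_u$. The new side of the harder daughter contributes at most $16\lambda|u|/\rho^2\le24\psi_u$.

Suppose next that $|u|\ge\rho/2$. The softer daughter contributes at most $2\eta(x_s)\le4\psi_u$. The harder daughter's inherited side again contributes at most $W(x,a')+7\psi_r$. Its new side contributes at most $\eta(x_h)\le\eta(x)+7\psi_r$, by Eq. (16) with $a=\infty$.

We subtract the mother's terms and add the two new steps. In both cases, $M_y$ increases by at most
$$
\Gamma_y=40\psi_u+15\psi_r+\Theta(|u|\ge\rho/2)\,[\eta(x)-W(x,a)]\ \ge0 . \tag{17}
$$
In the appendix we show that
$$
\int_{|u|\ge\sigma}\frac{d^2u}{\pi|u|^2}\,G_a(u)\,\Gamma_y\le K\,W(x,a),\qquad K=1324 . \tag{18}
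$$
The important feature is that $K$ contains no logarithm of the resolution.

### C. The probability for a large length

Now take a fixed finite set $\mathcal Y$ of centers, with a common scale $\lambda$. Let $\Omega\ge1$ satisfy
$$
\sum_{y\in\mathcal Y}\eta_y(x)\le\Omega\qquad\text{for all }x\in\mathcal D . \tag{19}
$$
Let $M=\sum_yM_y$, and let $\mathcal L\le M$ be the part that comes from steps. If the group has at most $n$ partons, then $M(0)\le2n\Omega$. In any allowed splitting, $\Gamma=\sum_y\Gamma_y\le56\,\Omega$.

Set $\gamma(\tau)=e^{-2K\tau}/(56\,\Omega)$. Then $\gamma\Gamma\le1$, so that $e^{\gamma\Gamma}-1\le2\gamma\Gamma$. Equations (14) and (18) give
$$
\frac{d}{d\tau}\big\langle e^{\gamma M}\big\rangle\le\Big\langle e^{\gamma M}\Big(\frac{d\gamma}{d\tau}M+2\gamma KM\Big)\Big\rangle=0 . \tag{20}
$$
There is no convergence issue, because the cutoffs bound both the rates and the number of partons. Hence $\langle e^{\gamma M}\rangle\le e^n$ at the end of the shower. By Markov's inequality, for any $\xi>0$,
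$$
\mathcal L\le56\,\Omega\,e^{2KT}(n+\xi)\qquad\text{except with probability }e^{-\xi}. \tag{21}
$$

### D. From length to numbers of microjets

Call a set $\delta$-separated if its points are at least $\delta$ apart. Take $\delta\le\lambda$, and consider a $\delta$-separated set of the group's microjets, each within $3\lambda$ of some center.

From each such microjet $p$, follow the ancestry backward until the steps first have total Euclidean length at least $\delta/2$. This fails only if $p$ is less than $\delta/2$ from its initial parton, which can happen for at most $n$ of the microjets.

Otherwise, the daughter end of each step used is less than $\delta/2$ from $p$. Different microjets therefore use different steps. For the center near $p$, each of these ends has $\rho<5\lambda$. A step $w$ then has $\psi\ge\frac15|w|/(5\lambda+|w|)$. This function of $|w|$ is increasing and subadditive, so the steps belonging to $p$ contribute at least $\delta/(55\lambda)$ to $\mathcal L$. The set thus has at most $n+55(\lambda/\delta)\mathcal L$ members.

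For $\delta=R$, the same bound holds without any separation. To see this, follow each microjet back through harder daughters, up to and including the first softer daughter step. These paths have no steps in common. At most $n$ of them reach an initial parton without meeting such a step. Each of the others contains a step with $|u|\ge\theta/2\ge R/2$, so the construction above stays within that path.

We combine this with Eq. (21) and define
$$
D=3100\,e^{2KT}(n+\xi). \tag{22}
$$
The result is the following counting bound.

> Except with probability $e^{-\xi}$, for all $\delta\le\lambda$, every $\delta$-separated set of the group's microjets within $3\lambda$ of $\mathcal Y$ has at most $\Omega D\lambda/\delta$ members. If also $\lambda\ge R$, the total number of the group's microjets within $3\lambda$ of $\mathcal Y$ is at most $\Omega D\lambda/R$.

## VI. Constructing the cones

We use the counting bound twice. The first use shows that the event is sparse. The second shows that a cluster seldom comes close to the rest of the event. We work before the selection cuts, so that different branches are independent.

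Take $n=2\nu+\xi$. A Poisson variable of mean $\nu'$ exceeds $2\nu'+\xi$ with probability at most $e^{(e-1)\nu'-2\nu'-\xi}\le e^{-\xi}$. We may therefore condition on the seeds and assume that there are at most $n$ of them. Let $\ell=\lceil\log_2(1/R)\rceil$ and $\lambda_j=2^jR$ for $j=0,\dots,\ell$.

### A. The whole event

Choose a grid of at most $4/R^2$ points such that every point of $\mathcal D$ is within $R$ of the grid. Apply the counting bound to all the seeds together, for each scale $\lambda_j$ and each grid point taken as the only center. Here $\Omega=1$.

Except with probability $4(\ell+1)R^{-2}e^{-\xi}$, the set $X$ is then *sparse* in the following sense. It has at most $2D/R$ points, and for $x\in\mathcal D$ and $\delta\le\lambda_j$, any $\delta$-separated subset within $\lambda_j$ of $x$ has at most $D\lambda_j/\delta$ points. A subset of a sparse set is sparse.

### B. One cluster

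Let $J$ be the cluster descended from one parton or from one of the groups of seeds listed in Sec. II C. Let $O=X\setminus J$. If $O$ is empty, $J$ is a single cone. Otherwise, condition on $O$ and on the initial state of the group, and suppose that $O$ is sparse. This conditioning does not change the distribution of the shower that produces $J$, so we may choose our centers from $O$.

For $j=0,\dots,\ell-1$, let $\mathcal Y_j$ be a maximal $\lambda_j$-separated subset of $O$. Every point of $O$ is within $\lambda_j$ of $\mathcal Y_j$. To evaluate Eq. (19) with $\lambda=\lambda_j$, divide the centers into rings around $x$. The disk of radius $\lambda_j$ contributes at most $D$. The ring between $2^{i-1}\lambda_j$ and $2^i\lambda_j$ contains at most $2^iD$ centers, each with $\eta\le2^{1-i}$. Thus we can take
$$
\Omega=(2\ell+1)D . \tag{23}
$$
The counting bound holds for all these $j$ except with probability $\ell e^{-\xi}$.

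Now consider the microjets of $J$ whose distance from $O$ lies in $(\lambda_j,2\lambda_j]$. Choose a maximal $\lambda_j$-separated subset of them. Its points are within $3\lambda_j$ of $\mathcal Y_j$, so there are at most $\Omega D$ of them. The cones of radius $\lambda_j$ about these points cover all the microjets under consideration. They contain no point of $O$.

It remains to cover the microjets of $J$ within $R$ of $O$. They lie within $2R$ of $\mathcal Y_0$, so there are at most $\Omega D$ of them. Each is a cone of radius zero. Altogether, $J$ is exactly a union of at most
$$
m_0=(\ell+1)(2\ell+1)D^2 \tag{24}
$$
cones.

### C. All clusters

List the groups of seeds first, and then the individual partons in order of creation. The place of a group in this list does not depend on its own subsequent shower. The preceding estimate therefore applies to each place in the list.

If $X$ is sparse, then every $O$ is sparse and the list has at most $2N+n+1\le5D/R$ entries. The probability that $X$ is not sparse, or that some cluster needs more than $m_0$ cones, is thus at most
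$$
\Big[1+\frac{4(\ell+1)}{R^2}+\frac{5\ell D}{R}\Big]e^{-\xi},\qquad D=6200\,e^{2KT}(\nu+\xi). \tag{25}
$$
Take $\xi=C_1(\Lambda+T)$ with a sufficiently large universal constant $C_1$. Then Eq. (25) is at most $\epsilon\mathcal A$. Conditioning on the selection cuts multiplies it by at most $1/\mathcal A$.

Since $\ell=O(\Lambda)$ and $\nu+\xi=O((1+T)\Lambda)$, we have $m_0\le Ce^{CT}\Lambda^4$ and $2D/R\le Ce^{CT}\Lambda/R$. This proves (ii).

## VII. Results for tagging performance

Every history has a nonnegative weight, and the omitted histories are exactly those with a cluster outside the list. Hence, for I equal to S or B,
$$
0\le P^m_{\rm I}\le P_{\rm I},\qquad \int dX\,(P_{\rm I}-P^m_{\rm I})=\epsilon_{\rm I}. \tag{26}
$$
The integral includes sums over $N$ and the tags.

Let $t(X)\in[0,1]$ describe the cut on $\chi_m$ with background efficiency $\beta+\epsilon_{\rm B}$. Its threshold $\chi_0$ is finite, because background events have $P_{\rm B}^m=0$ with probability at most $\epsilon_{\rm B}$. By construction, $t$ maximizes $\int dX\,t\,(P^m_{\rm S}-\chi_0P^m_{\rm B})$. Let $t'$ be any tagger with background efficiency $\beta$ and signal efficiency $e'$. Using Eq. (26) in the first and last steps,
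$$
\begin{aligned}
e'-\chi_0\beta&\le\int dX\,t'\,(P^m_{\rm S}-\chi_0P^m_{\rm B})+\epsilon_{\rm S}\\
&\le\int dX\,t\,(P^m_{\rm S}-\chi_0P^m_{\rm B})+\epsilon_{\rm S}\\
&\le f_m(\beta+\epsilon_{\rm B})-\chi_0\beta+\epsilon_{\rm S}.
\end{aligned} \tag{27}
$$
This gives the upper bound in Eq. (9). The lower bound follows from the definition of $f_*$. This proves (iii).

The figure of merit in Ref. [2] is $s^2/b$, where $s$ and $b$ are the accepted signal and background cross sections. Take any competing tagger, and choose $\epsilon$ to be a fraction $\zeta<1$ of the smaller of its two efficiencies. Then some cut on $\chi_m$ achieves
$$
\frac{s^2}{b}\ge\frac{(1-\zeta)^2}{1+\zeta}\Big(\frac{s^2}{b}\Big)_{\rm competitor}\ge(1-3\zeta)\Big(\frac{s^2}{b}\Big)_{\rm competitor}. \tag{28}
$$
On events from this shower, the competitor may be the exact $\chi$, a version limited to seven microjets, or any neural network. Small background efficiencies are allowed, since $\epsilon$ enters Eq. (8) only through its logarithm.

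Equation (9) also gives a way to determine the limiting curve. One generates events with known histories and counts how often a cluster falls outside $\mathcal F_m$. This measures $\epsilon_{\rm S}$ and $\epsilon_{\rm B}$ without evaluating the full sum. Together with the measured $f_m$, it places $f_*$ in a band, up to Monte Carlo errors. This procedure does not use the constants in Eq. (8), and it works for any other list of subsets defined from the microjets.

To compare with the exponential cost of the trellis, suppose that $L=\log(1/R)$ and $\log(k_{\max}/k_{\min})$ are comparable, and hold $\nu$, $\mathcal A$ and $\epsilon$ fixed. The standard double logarithmic estimate of the mean multiplicity is $\log\bar N\propto\sqrt{\alpha_s}\,L$ [13]. We use it only for this comparison. In the resummation limit, with $\alpha_sL$ fixed, our cost is then the exponential of a power of $\log\bar N$. At small fixed coupling, it is $\exp[\bar N^{O(\sqrt{\alpha_s})}]$. In both limits it is asymptotically far below $3^{\bar N}$.

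## VIII. Conclusions

We have shown that near-optimal shower deconstruction does not require exponential time. Color coherence limits the length of a shower near any set of points. As a result, each cluster can be separated from the rest of the event by a few cones. Summing over histories made from these cones gives a tagger within $\epsilon$ of the limiting curve, in quasi-polynomial time at fixed integrated coupling. The proof of the cone structure uses only the number of seeds, independent evolution of branches, and the kinematics and bounds of Sec. IV. It therefore covers other signal processes and other kernels with these properties.

The result has limits. Optimality refers to the leading color shower of Sec. II, and we have not proved it for Pythia, Herwig or data. The constants in Eq. (8) are crude, and they give no useful value of $m$ at present multiplicities. In practice one would choose $m$ from the measured $\epsilon_{\rm S}$ and $\epsilon_{\rm B}$. We also make no claim about the numerical gain for Higgs tagging, where Ref. [2] found only a slow improvement as microjets were added. Finding the smallest adequate list for realistic events is the natural next step.

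## Appendix: The angular integral

In this appendix, we prove Eq. (18). Write $\rho=\rho(x)$ and define
$$
I=\int\frac{d^2w}{\pi|w|^2}\,G_a(w)\,\psi(x,w). \tag{A1}
$$

For $|w|<\rho/2$, we have $\psi\le2\lambda|w|/\rho^2$. This region contributes at most
$$
\frac{4\lambda}{\rho^2}\int_0^{\rho/2}d|w|\,G_a(w)\le\frac{4\lambda}{\rho^2}\min(\rho/2,2a)\le8\,W(x,a). \tag{A2}
$$

For $|w|\ge\rho/2$, we have $G_a\le2\min(1,a/\rho)$ and $\psi\le\lambda/|x+w-y|$. We use the rearrangement inequality [14]: the integral of a product of two nonnegative, radially decreasing functions is largest when their centers coincide. It gives
$$
\int\frac{d^2w}{\pi}\min\!\Big(\frac4{\rho^2},\frac1{|w|^2}\Big)\frac{\lambda}{|x+w-y|}
\le2\lambda\int_0^\infty d|w|\,\min\!\Big(\frac4{\rho^2},\frac1{|w|^2}\Big)=\frac{8\lambda}{\rho}. \tag{A3}
$$
This region contributes at most $16\,W(x,a)$. Thus $I\le24\,W(x,a)$.

The integral of $\psi_u$ in Eq. (18) is at most $I$. For $\psi_r$, we drop $G_a(u)\le1$ and change variables from $u$ to $r$ using Eq. (12). The region becomes $|r|\le\sigma\le a$, where $G_a(r)=1$. This integral is therefore also at most $I$.

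The last term of Eq. (17) vanishes if $a\ge\rho$. If $a<\rho$, its integral is at most
$$
\eta(x)\int_{\rho/2}^\infty\frac{2\,d|u|}{|u|}\,\frac{a^2}{|u|^2}=4\eta(x)\frac{a^2}{\rho^2}\le4\,W(x,a). \tag{A4}
$$
The three terms add up to at most $(40\cdot24+15\cdot24+4)\,W=1324\,W$, as claimed.
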